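\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1.3in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\Zbar}{\overline{\mathbb Z}}
\newcommand{\calA}{\mathcal A}
\newcommand{\calO}{\mathcal O}
\newcommand{\frakp}{\mathfrak p}
\newcommand{\one}{\mathbf 1}
\newcommand{\bs}{\backslash}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\UU}{U}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Ram}{Ram}

\newtheorem{lem}{Lemma}
\numberwithin{lem}{section}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem*{thma}{Theorem A*}
\newtheorem*{thmb}{Theorem B}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

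\title[Hecke eigenvalues and Eisenstein congruences]
{Masses, Hecke eigenvalues and Eisenstein congruences on unitary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Martin and Wakatsuki on Eisenstein
congruences for non-endoscopic cusp forms on unitary groups of odd prime
degree. The congruences are read off from one identity, which shows that
the mass divides a product of differences of Hecke eigenvalues. The same
identity controls central characters and excludes abelian forms, so no
lifting lemma or congruence module is needed. As in the original theorem,
the endoscopic classification is a hypothesis.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Mazur \cite{Maz} showed that the weight 2 Eisenstein series of prime level
$N$ is congruent to a cusp form modulo each prime dividing the numerator of
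$\frac{N-1}{12}$. This fraction is the mass of a definite quaternion order,
and Martin \cite{Mar} used that interpretation to reach other levels and
totally real fields. Martin and Wakatsuki \cite{MW} then carried the method
to higher rank. The purpose of this note is to simplify the proof of their
main result.

Fix a prime $p$ and a prime $\frakp$ above it in the ring $\Zbar\subset\C$
of algebraic integers. A spherical Hecke operator $T$ acts on the trivial
representation $\one$ by its degree. We call an automorphic representation
\emph{Hecke congruent to $\one$ mod $p$}, away from a finite set of places
$S$, if every such $T$ at a place outside $S$ has eigenvalue
$\equiv\deg T \bmod\frakp$ on it.

\begin{thma}[Martin--Wakatsuki]
Let $n=2m+1$ and $\ell\equiv1\bmod4$ be primes, and assume the endoscopic
classification \eqref{ECU} in degree $n$. Let $G'=\UU(n)$ be the quasi-split
unitary group for $\Q(i)/\Q$, and $\chi$ the quadratic character of this
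extension. Let $p>n$ be a prime dividing $\prod_{r=1}^{n-1}(\ell^r-1)$ or
the numerator of $\prod_{r=1}^m B_{2r}B_{2r+1,\chi}$.

Then $G'(\A)$ has a cuspidal representation $\pi$, holomorphic of weight $n$,
which is Hecke congruent to $\one$ mod $p$ and has cuspidal base change to
$\GL_n(\A_{\Q(i)})$. It is unramified at all primes not dividing $2\ell$,
spherical at $2$, and an unramified twist of Steinberg at $\ell$.
\end{thma}

Here spherical at $2$ means having a nonzero vector fixed by the stabilizer
of a maximal lattice. The asterisk, kept from \cite{MW}, marks the hypothesis
\eqref{ECU}, which for $n=3$ is a theorem of Rogawski \cite{Rog}.

The congruence is first found on a group $G$ which is compact at infinity.
There, forms of level $K$ and trivial weight are functions on a finite set
whose total volume is the mass $m(K)$. The basic statement is the following.

\begin{thmb}[Martin--Wakatsuki]
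If $p$ divides the numerator of $m(K)$, then some eigenform of level $K$
orthogonal to the constants is Hecke congruent to $\one$ mod $p$.
\end{thmb}

In \cite{Mar} and \cite{MW}, one solves a linear Diophantine equation to get
an integral form which is orthogonal to the constants and congruent to $1$.
A lifting lemma then replaces it by an eigenform. For general unitary groups,
\cite{MW} also passes to the adjoint group to control the central character,
and studies congruence modules to avoid abelian forms.

We replace these four steps by one computation. Complete the constant
function to an orthogonal basis of eigenforms $\one,\phi_1,\dots,\phi_t$. For
each $j$ take any Hecke operator $T_j$, and say $T_j\phi_j=\lambda_j\phi_j$.
The operator $\prod(T_j-\lambda_j)$ sends an integer-valued function of
integral $1$ to a constant $c\in\Zbar$. Integrating gives
\[
\prod_{j=1}^t(\deg T_j-\lambda_j)=c\cdot m(K).
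\]
If Theorem B failed, we could choose each $T_j$ to make the $j$-th factor
prime to $\frakp$, which is absurd. Proposition \ref{prop:main} is this
argument, with constants replaced by functions constant on the fibers of a
homomorphism such as $\det$.

The model for this identity is Hoffman's observation \cite{Hof} that, for a
connected regular graph, a suitable polynomial in the adjacency matrix is
the all-ones matrix. The operators $T-\lambda$ also appear, one at a time, in
the lifting argument of \cite[Theorem 2.1]{Mar}.

For the transfer to $G'$ we keep the choice of $G$ made in \cite{MW}, a
unitary group over a division algebra of prime degree. (They credit Wei Zhang
with suggesting groups compact at a finite place.) This step also needs less
input. Weak approximation, which for unitary groups comes from the Cayley
transform, takes the place of both strong approximation and the Hasse
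principle for reduced norms. No temperedness theorem is used at the finite
places.

We in fact prove a result for all CM extensions and all $p$,
Theorem \ref{thm:main}. It contains the general form of Theorem A* stated in
\cite[Theorem 5.7]{MW}, with one exception. When $p=n$ and the class group of
$\UU(1)$ has non-cyclic $n$-part, we obtain all the conclusions stated there
except triviality of the central character, for which we need a higher power
of $p$ to divide the mass. In that case the argument of \cite{MW} has a gap;
see Remark \ref{rem:compare}. Theorems A* and B are unaffected, and are proved
here in full.

Section \ref{sec:mass} treats congruences on groups compact at infinity. In
Section \ref{sec:unitary} we state the classification hypothesis, prove
Theorem \ref{thm:main}, and deduce Theorem A*.

\subsection*{Notation}
Throughout, $F$ is a totally real field with adele ring $\A$. For an
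$F$-group $G$ we put $G_v=G(F_v)$ and write $Z$ for the center. For
$\alpha\in\Q$, the notation $p\mid\alpha$ refers to the numerator of
$\alpha$. Numbered references to \cite{MW} are to the version of July 2019.
No result of that paper is used in our proofs.

\section{Masses and Hecke eigenvalues}\label{sec:mass}

Let $G/F$ be connected reductive, with $G_v$ compact for $v\mid\infty$. Fix a
compact open subgroup $K=\prod K_v$ of $G(\A)$ and a finite set of places $S$
containing the infinite ones. We require $K_v=G_v$ for $v\mid\infty$, and
$K_v$ hyperspecial for $v\notin S$.

\subsection{Algebraic modular forms}
Following Gross \cite{Gro}, let $\calA(G,K)$ be the space of complex functions
on the finite set $\Cl(K)=G(F)\bs G(\A)/K$. Give $G(\A)$ the Haar measure for
which $K$ has volume $1$. The integral of $\phi\in\calA(G,K)$ over the compact
space $G(F)\bs G(\A)$ is then
\[
\int\phi=\sum_{x\in\Cl(K)}\frac{\phi(x)}{w_x},
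\qquad w_x=|G(F)\cap xKx^{-1}|,
\]
and the mass is $m(K)=\int\one$.

By a Hecke operator we mean $T\phi(x)=\sum_{i=1}^d\phi(xg_i)$, where
$K_vgK_v=\coprod_{i=1}^dg_iK_v$ for some $v\notin S$ and $g\in G_v$. Its degree
is $\deg T=d$. In the basis of indicator functions $1_x$, $x\in\Cl(K)$, the
matrix of $T$ has integer entries, so its eigenvalues lie in $\Zbar$. Since
the measure is right invariant,
\begin{equation}\label{eq:int}
\int T\phi=\deg T\cdot\int\phi.
\end{equation}

An eigenform is a nonzero $K$-fixed vector $\phi$ in an irreducible
subrepresentation $\sigma$ of $L^2(G(F)\bs G(\A))$. As $\sigma_v^{K_v}$ is a
line for $v\notin S$, each $T$ acts on $\phi$ by a scalar $\lambda_T(\phi)$.

\subsection{Congruences}
The finite group $C=Z(F)\bs Z(\A)/(K\cap Z(\A))$ acts on $\Cl(K)$ by
multiplication, preserving the weights $w_x$. Let $C_0$ be a subgroup of $C$.
Let $\delta:G(\A)\to H$ be a homomorphism to a finite abelian group which is
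trivial on $G(F)$, on $K$, and on the preimage of $C_0$ in $Z(\A)$. Theorem B
is the case $C_0=H=1$ of the following.

\begin{prop}\label{prop:main}
If $p\mid\frac{m(K)}{|C_0||H|}$, then there is a $C_0$-invariant eigenform
which is orthogonal to $\eta\circ\delta$ for every character $\eta$ of $H$,
and is Hecke congruent to $\one$ mod $p$.
\end{prop}

\begin{proof}
Let $V$ be the space of $C_0$-invariant forms in $\calA(G,K)$, and
$V_H\subset V$ the span of the $\eta\circ\delta$. Then $V_H$ is a
subrepresentation of $L^2(G(F)\bs G(\A))$. Its orthogonal complement is a
direct sum of irreducibles, each with a central character. Hence $V$ is
spanned by $V_H$ and eigenforms $\phi_1,\dots,\phi_t\in V$ orthogonal to $V_H$.
For arbitrary Hecke operators $T_1,\dots,T_t$, put
\[
P=\prod_{j=1}^t\bigl(T_j-\lambda_{T_j}(\phi_j)\bigr),\qquad
\Delta=\prod_{j=1}^t\bigl(\deg T_j-\lambda_{T_j}(\phi_j)\bigr),
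\]
empty products being $1$. The operator $P$ kills every $\phi_j$ and preserves
$V_H$, so $PV\subset V_H$.

Fix $x\in\Cl(K)$ and let $f=w_x\sum_{z\in C_0}1_{zx}\in V$, so that
$\int f=|C_0|$. Then $Pf$ has values in $\Zbar$ and is constant on the fibers
of $\delta:G(F)\bs G(\A)\to H$. The non-empty fibers are right translates of
one another, and their number divides $|H|$. So the volume of each is an
integer multiple of $m(K)/|H|$, and \eqref{eq:int} gives
\begin{equation}\label{eq:key}
|C_0|\cdot\Delta=\int Pf\ \in\ \frac{m(K)}{|H|}\,\Zbar.
\end{equation}
Thus $\Delta\in\frakp$ for every choice of the $T_j$. If no $\phi_j$ were
Hecke congruent to $\one$, we could choose the $T_j$ so that no factor of
$\Delta$ lies in $\frakp$, a contradiction.
\end{proof}

\begin{rem}
By \eqref{eq:key}, the $\frakp$-adic valuations of the factors of $\Delta$ add
up to at least that of $m(K)/(|C_0||H|)$. This is a lower bound for the total
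depth of the congruences. For $C_0=H=1$, such a bound is derived in
\cite[Remark 2.3]{MW} from the commutative algebra of \cite{BKK}.
\end{rem}

\section{Unitary groups}\label{sec:unitary}

Let $E/F$ be a CM extension, $n$ an odd prime, and $G'=\UU(n)$ the quasi-split
unitary group. Let $A$ be a central simple $E$-algebra of degree $n$, with an
involution $*$ inducing complex conjugation on $E$. Then
\[
G=\{g\in A^\times:g^*g=1\}
\]
is an inner form of $G'$ with center $\UU(1)$, and the reduced norm gives a
homomorphism $\det:G\to\UU(1)$.

Write $\Ram(A)$ for the set of finite places of $F$ above which $A$ is not
split. We assume that $G$ is compact at infinity and that
$\Ram(A)\neq\emptyset$. Each $v\in\Ram(A)$ splits in $E$, and since $n$ is
prime, $G_v\simeq D_v^\times$ for a division algebra $D_v/F_v$ of degree $n$.
At the other finite places $G_v$ is quasi-split because $n$ is odd, and we
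identify it with $G'_v$.

We will use weak approximation in the following standard form.

\begin{lem}\label{lem:weak}
A continuous function on $G(F)\bs G(\A)$ which is right invariant under $G_v$
for almost all $v$ is constant. The same holds with $\UU(1)$ in place of $G$.
\end{lem}

\begin{proof}
The Cayley transform $X\mapsto(1-X)(1+X)^{-1}$ is a birational map from the
$F$-vector space $\{X\in A:X^*=-X\}$ to $G$, with inverse given by the same
formula. So weak approximation for $F$ shows that $G(F)$ is dense in
$\prod_{v\in\Sigma}G_v$ for any finite set $\Sigma$. Hence $G(F)$ and the
$G_v$ with $v\notin\Sigma$ generate a dense subgroup of $G(\A)$. For $\UU(1)$,
take $A=E$.
\end{proof}

\subsection{Endoscopic classification}
A discrete parameter for $G'$ is a formal sum
$\psi=\boxplus_i\,\mu_i\boxtimes\nu(r_i)$ of distinct terms, each conjugate
self-dual of sign $(-1)^{n-1}=1$. Here $\mu_i$ is a cuspidal representation of
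$\GL_{n_i}(\A_E)$, $\nu(r)$ is the irreducible $r$-dimensional representation
of $\SU(2)$, and $\sum n_ir_i=n$. We call $\psi$ simple if it has one term.

For $J=G$ or $G'$, the global packet $\Pi_\psi(J)$ consists of those
restricted tensor products of members of the local packets
$\Pi_{\psi_v}(J_v)$ which satisfy a parity condition. Our hypothesis, the same
as in \cite{MW}, is the classification
\begin{equation}\label{ECU}\tag{EC-U}
L^2_{\mathrm{disc}}(J(F)\bs J(\A))\simeq
\bigoplus_\psi\bigoplus_{\pi\in\Pi_\psi(J)}\pi
\end{equation}
as formulated in \cite{Mok} and \cite[Theorem* 1.7.1]{KMSW}. We need the
following features of that formulation.

\begin{enumerate}[(a)]
\item At almost all places, a member of $\Pi_\psi(J)$ has the unramified
component determined by $\psi$. If $\psi=\mu\boxtimes\nu(n)$, the sign
condition says that the character $\mu$ is trivial on $\A^\times$. That is,
$\mu(z)=\eta(z/\bar z)$ for a character $\eta$ of $\UU(1,F)\bs\UU(1,\A)$, and
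the components in question are $\eta_v\circ\det$.

\item If $v\in\Ram(A)$ and $\psi$ is not simple, then $\Pi_{\psi_v}(G_v)$ is
empty. Indeed $\psi_v$ then factors through a proper Levi subgroup, and so is
not relevant for $D_v^\times$.

\item If $\psi=\mu\boxtimes\nu(1)$, then the parity condition is vacuous, and
the members of $\Pi_\psi(J)$ have base change $\mu$. The local packets are
$L$-packets. At infinity they are those of Langlands, and at $v\in\Ram(A)$
those of $G_v$ and $G'_v$ are matched by the local Jacquet--Langlands
correspondence.
\end{enumerate}

\subsection{Eisenstein congruences}
Let $U_0$ be the maximal compact subgroup of $\UU(1,\A)$. Take $K$ and $S$ as
in Section \ref{sec:mass}, and assume
\begin{equation}\label{eq:level}
K\cap Z(\A)=U_0=\det K.
\end{equation}
Then $C=\UU(1,F)\bs\UU(1,\A)/U_0$ is the class group of $\UU(1)$. For a
subgroup $C_0$, write $C_0^n$ and $C_0[n]$ for the image and kernel of the
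$n$-th power map on $C_0$.

\begin{thm}\label{thm:main}
Assume \eqref{ECU}. Let $S_0\subset\Ram(A)$ be a set of places at which
$K_v=\calO_{D_v}^\times$, the unit group of the maximal order. Let $C_0$ be a
subgroup of $C$, and suppose that
\[
p\ \Big|\ \frac{m(K)}{|C|\,|C_0[n]|}.
\]
Then $G'(\A)$ has a cuspidal representation $\pi$, whose central character is
a character of $C/C_0$, such that:
\begin{enumerate}[(i)]
\item the base change of $\pi$ to $\GL_n(\A_E)$ is cuspidal;
\item $\pi_v$ is an unramified twist of Steinberg for $v\in S_0$;
\item $\pi_v^{K_v}\ne0$ for all finite $v\notin\Ram(A)$;
\item $\pi_v$ is the holomorphic discrete series of weight $n$ for
$v\mid\infty$;
\item $\pi$ is Hecke congruent to $\one$ mod $p$ away from $S$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $H=C/C_0^n$ and let $\delta:G(\A)\to H$ be induced by $\det$. It is trivial
on $G(F)$ and $K$, and on $C_0$ because $\det z=z^n$ for central $z$. Since
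$|C_0||H|=|C||C_0[n]|$, Proposition \ref{prop:main} applies and gives an
eigenform $\phi$. Let $\sigma$ be the representation it generates, and $\psi$
the parameter of $\sigma$.

By (b), $\psi$ is simple. As $n$ is prime, it has the form
$\mu\boxtimes\nu(n)$ or $\mu\boxtimes\nu(1)$. In the first case, (a) and
Lemma \ref{lem:weak} show that $\phi/(\eta\circ\det)$ is constant. The
invariance of $\phi$ under $K$ and $C_0$ then makes $\eta$ trivial on
$\det K=U_0$ and on $C_0^n$. So $\eta$ is a character of $H$ and $\phi$ is
orthogonal to itself, which is impossible. Thus $\psi=\mu\boxtimes\nu(1)$,
with $\mu$ cuspidal on $\GL_n(\A_E)$.

Now choose $\pi_v\in\Pi_{\psi_v}(G'_v)$ as follows. For finite
$v\notin\Ram(A)$, take $\pi_v=\sigma_v$; this gives (iii) and (v). For
$v\in\Ram(A)$, take the Jacquet--Langlands transfer of $\sigma_v$. If
$v\in S_0$, then $\sigma_v$ is trivial on the normal subgroup
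$\calO_{D_v}^\times$, so it is an unramified character composed with $\det$;
this gives (ii). For $v\mid\infty$, the representation $\sigma_v$ is trivial,
so $\Pi_{\psi_v}(G'_v)$ consists of the discrete series having the
infinitesimal character of $\one$. We take the holomorphic one, of weight $n$,
which gives (iv).

By (c), $\pi=\bigotimes\pi_v$ occurs in the discrete spectrum and satisfies
(i). A discrete automorphic representation which is tempered at infinity is
cuspidal \cite[Theorem 4.3]{Wal}, so $\pi$ is cuspidal. Finally, the central
characters of $\pi$ and $\sigma$ agree at almost all places, so they are equal
by Lemma \ref{lem:weak}. That of $\sigma$ factors through $C/C_0$ by the
invariance of $\phi$.
\end{proof}

\begin{rem}\label{rem:compare}
The levels allowed in \cite[Theorem 5.7]{MW} satisfy \eqref{eq:level}. (The
group denoted $G^1(F_v)$ there for $v\in S_0$ is to be read as
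$\calO_{D_v}^\times$, as in their mass computation.) That theorem asserts
(i)--(v), with trivial central character, when $p$ divides
$m(K)/(\gcd(n,e)|C|)$, where $e$ is the exponent of $C$. If $|C[n]|=n^s$, then
$\gcd(n,e)=n^{\min(s,1)}$. So it is exactly the case $C_0=C$ of
Theorem \ref{thm:main}, unless $p=n$ and $s\ge2$.

In the remaining case, their hypothesis lets us take for $C_0$ any cyclic
subgroup of $C$. We get (i)--(v) with central character trivial on that
subgroup, but we do not know whether it can be made trivial on all of $C$. The
proof in \cite{MW} does not settle this. It relies on the claim, drawn from
their Lemma 5.5, that an integer-valued function of sum zero on a finite
abelian group $H$ can be congruent to $1$ mod $p^r$ only if $p^r$ divides the
exponent of $H$. The function $\one-p^2\cdot1_0$ on $(\Z/p\Z)^2$ is a
counterexample. The correct bound is the order of $H$, which is what appears
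in Proposition \ref{prop:main}.
\end{rem}

\subsection{The Gaussian field}
It remains to choose $G$ and $K$ for $E=\Q(i)$ and to evaluate the mass. This
is the same calculation as in \cite[Proposition 5.8 and Example 5.10]{MW}.

\begin{proof}[Proof of Theorem A*]
Let $A$ be the division algebra over $E=\Q(i)$ with invariants $\frac1n$ and
$-\frac1n$ at the two primes above $\ell$, and split elsewhere. Since these
invariants sum to zero, $A$ has an involution of the second kind, and it can
be taken to be definite \cite[Chapter 10]{Sch}. Let $G$ be its unitary group,
and put $K_\ell=\calO_{D_\ell}^\times$. For primes $q\ne\ell$, let $K_q$ be the
stabilizer of a maximal Hermitian lattice, chosen so that $K_q$ is
hyperspecial for odd $q$ and $K$ is open.

Each of these lattices has an orthogonal summand of rank one, and the reduced
norm maps $\calO_{D_\ell}^\times$ onto $\Z_\ell^\times$. Hence
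\eqref{eq:level} holds. By Hilbert's Theorem 90, $z\mapsto z/\bar z$ maps the
ideal class group of $\Q(i)$ onto $C$, so $C=1$. By Theorem \ref{thm:main} with
$S_0=\{\ell\}$, we need only show that $p\mid m(K)$.

The mass formula of Gan, Hanke and Yu \cite[Propositions 2.13 and 4.4]{GHY}
reads
\[
m(K)=2^{1-n}\,\Bigl|\prod_{r=1}^nL(1-r,\chi^r)\Bigr|\prod_qc_q,
\]
where $L(s,\chi^r)=\zeta(s)$ for even $r$. The local factor $c_q$ is $1$ if
$K_q$ is hyperspecial, and is $\frac12$ for a maximal lattice of odd rank at a
ramified prime. At the split prime $\ell$ it is
\[
c_\ell=\frac{\ell^{-n(n-1)/2}\,|\GL_n(\F_\ell)|}{\ell^{-N}\,|\bar G(\F_\ell)|},
\]
where $\bar G$ is the reductive quotient attached to the parahoric $K_\ell$,
and $N$ is its number of positive roots. In our case $\bar G$ is a torus with
$\bar G(\F_\ell)=\F_{\ell^n}^\times$, so $c_\ell=\prod_{r=1}^{n-1}(\ell^r-1)$.
From $L(1-r,\chi^r)=-B_{r,\chi^r}/r$ and $B_{1,\chi}=-\frac12$ we get
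\[
m(K)=\pm\frac1{2^{n+1}\,n!}\cdot\prod_{r=1}^mB_{2r}B_{2r+1,\chi}\cdot
\prod_{r=1}^{n-1}(\ell^r-1).
\]

As $p$ and $n$ are odd, $p>n$ gives $p-1>n$. So $B_0,\dots,B_n$ are
$p$-integral by the von Staudt--Clausen theorem. The same then holds, for
$k\le n$, for the coefficients of the Bernoulli polynomial $B_k(X)$, and hence
for $B_{k,\chi}=4^{k-1}\bigl(B_k(\tfrac14)-B_k(\tfrac34)\bigr)$. Thus all three
factors of $m(K)$ are $p$-integral. By hypothesis $p$ divides the second or the
third, so $p\mid m(K)$.
\end{proof}

\end{document}
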